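\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}

\title{The relative index theorem without estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fries's relative index theorem for differential operators of any order with coefficients in a \(C^*\)-algebra. The existing proof uses perturbation theory to show that cutting and pasting identifies the domains of the operators. We write this identification down as one formula in adjointable operators, after which there is nothing to estimate. The identity behind the formula also gives a short proof that left-Fredholmness is equivalent to invertibility at infinity.

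\medskip\noindent
\textbf{MSC Classification:} Index theory [19K56], (Semi-) Fredholm operators; index theories [47A53], \(C^*\)-modules [46L08].
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed manifold, the Atiyah--Singer formula shows that the index of an elliptic operator is additive under cutting and pasting. Relative index theorems assert this additivity where no such formula is available. The first one is due to Gromov and Lawson \cite{GL} and concerns Dirac operators on complete manifolds. Bunke \cite{Bunke} allowed coefficients in a \(C^*\)-algebra, and other versions appear in \cite{BB,Naz,vdD,Bandara}. Recently Fries \cite{Fries} proved the theorem for operators of any order, with boundary conditions, and with ellipticity replaced by a compactness condition on commutators.

In this paper we give a simpler proof of the theorem of Fries in its full generality. We also shorten the proof of the characterization of Fredholmness in the same article.

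The geometric data are four manifolds \(M_{ij}=V_i\cup_U W_j\), \(i,j\in\{1,2\}\), possibly with boundary. The pieces \(V_i\) and \(W_j\) are open in \(M_{ij}\). They always meet in the same manifold \(U\), which has no boundary and is precompact in \(M_{11}\) and \(M_{22}\). Let \(B\) be a unital \(C^*\)-algebra. Each \(M_{ij}\) carries a volume density and two Hermitian vector \(B\)-bundles \(E\) and \(F\), that is, bundles of finitely generated projective Hilbert \(B\)-modules. These too are glued from data on the \(V_i\) and the \(W_j\) that agree on \(U\).

Boundary conditions are given by boundary operators \(b_{V_i}\) and \(b_{W_j}\) on the two pieces. As usual, a boundary operator is linear and depends only on the germ of a section along the boundary. It may be non-local along the boundary. We consider \(B\)-linear differential operators \(D_{ij}\) from \(E\) to \(F\) over \(M_{ij}\), and use the same symbols for their \(L^2\)-closures on
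\[
 \cE_{ij}=\{f\in C_c^\infty(M_{ij};E) : b_{V_i}(f|_{V_i})=0,\ b_{W_j}(f|_{W_j})=0\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Fries}}]\label{thm:main}
Suppose that the four closed operators \(D_{ij}\) are regular and that, for all \(i\) and \(j\),
\begin{enumerate}
\item \(D_{i1}\) and \(D_{i2}\) coincide over \(V_i\);
\item \(D_{1j}\) and \(D_{2j}\) coincide over \(W_j\);
\item for each \(a\in C_c^\infty(U)\), the commutator \([D_{ij},a]\) extends to a \(B\)-compact operator \(\Dom D_{ij}\to L^2(M_{ij};F)\).
\end{enumerate}
If one of the pairs \((D_{11},D_{22})\) and \((D_{12},D_{21})\) consists of \(B\)-Fredholm operators, then so does the other, and
\[
 \ind_B D_{11}+\ind_B D_{22}=\ind_B D_{12}+\ind_B D_{21}\quad\text{in }K_0(B).
\]
\end{theorem}

The proof is completed in Section~\ref{sec:involution}. Like the proof in \cite{Fries}, it uses Bunke's matrix of cutoff functions. On \(L^2\)-sections this matrix is visibly unitary. The analytic problem is to show that it is also an adjointable isomorphism between the domains, although its commutator with the operators is in general unbounded on \(L^2\). In \cite[Lemmas 3.1--3.3]{Fries} this takes three steps. Finite rank approximation shows that a relatively compact operator has relative bound zero. The two graph norms are then compared, in one direction by an absorption argument. Finally an adjoint is constructed on a core of \(D^*D\) and extended with the help of the closed graph theorem.

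We use none of these steps. For a regular operator \(D\), let \(\iota\) be the inclusion of \(\Dom D\) and let \(\delta\) be \(D\) regarded as a bounded operator on \(\Dom D\). The definition of the graph inner product reads \(\iota^*\iota+\delta^*\delta=1\). So if an operator \(J\) preserves a core and has commutator \(C\) with \(D\), then on that core
\begin{equation}\label{eq:idea}
 J=\iota^*J\iota+\delta^*(J\delta+C).
\end{equation}
The right-hand side is adjointable on \(\Dom D\) by its very form. If \(J^2=1\), it is also its own inverse.

The ingredients have precedents. Adding up all four operators and arranging the cutoff functions into an odd symmetry goes back to Bunke \cite[Theorem 1.14 and Lemma 1.15]{Bunke}; see also van den Dungen \cite[Section 4.2]{vdD}. Both treat first-order operators, whose commutators with cutoff functions are bounded on \(L^2\). The right-hand side of \eqref{eq:idea} is the compression of a triangular matrix to the graph of \(D\), a device used for bounded commutators in Mesland's theory of Sobolev modules \cite{Mesland}. Our contribution is the observation that this compression only needs the commutator on the graph, and that it then replaces all of the perturbation theory in the proof of Theorem~\ref{thm:main}.

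The same identity handles the second result named in the title of \cite{Fries}. For first-order operators on Hilbert spaces, criteria of this kind are due to Anghel \cite{Anghel}; see also \cite{BB,Bandara}.

\begin{theorem}[{\cite[Theorem 1.3]{Fries}}]\label{thm:char}
Let \(E\) and \(F\) be vector \(B\)-bundles over a manifold \(M\), and let \(D\colon L^2(M;E)\dashrightarrow L^2(M;F)\) be regular with \(\Dom D\subseteq H^s_{\mathrm{loc}}(M;E)\) for some \(s>0\). Each of the following conditions implies the other two:
\begin{enumerate}
\item \(D\) is left-\(B\)-Fredholm;
\item \(k+D^*D\) is invertible for some \(k\in C_c^\infty(M)\) with \(k\geq0\);
\item for some \(k\in C_c^\infty(M)\), the estimate \(\norm{f}\lesssim\norm{kf}+\norm{Df}\) holds on a core of \(D\).
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:examples} illustrates the hypotheses of Theorem~\ref{thm:main}. Section~\ref{sec:relative} recalls the standard facts we need and proves that theorem. Section~\ref{sec:char} proves Theorem~\ref{thm:char} and is not used in the proof of Theorem~\ref{thm:main}.

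\section{Examples}\label{sec:examples}

In both examples \(B=\mathbb C\), so regularity is automatic.

\begin{example}
Cover \(\mathbb R\) by \(V_i=(-\infty,1)\) and \(W_j=(-1,\infty)\), and let \(D_{ij}=\partial_x+p_i+q_j\). Here \(p_i\) and \(q_j\) are smooth real functions supported in \((-\infty,-1]\) and \([1,\infty)\), equal to non-zero constants \(\alpha_i\) and \(\beta_j\) far out. The commutator \([D_{ij},a]=a'\) is compact from \(H^1\) to \(L^2\). Solving the equation and its adjoint gives \(\ind D_{ij}=\frac12(\sgn\beta_j-\sgn\alpha_i)\). The index is thus a function of \(i\) plus a function of \(j\), as the theorem predicts.
\end{example}

\begin{example}\label{ex:bounded}
Bounded commutators are not enough. Cover \([-2,2]\times S^1\) by \(V_i=[-2,1)\times S^1\) and \(W_j=(-1,2]\times S^1\), and let \(D_{ij}=\partial_x\). Require sections to vanish on the boundary of \(V_1\) and of \(W_2\), and impose nothing on \(V_2\) and \(W_1\). All commutators \([D_{ij},a]=\partial_xa\) are bounded on \(L^2\). Integration from the left end inverts \(D_{11}\), and integration from the right end inverts \(D_{22}\). But \(D_{21}\) annihilates every smooth function of the circle variable, so it is not Fredholm.
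\end{example}

\section{The relative index theorem}\label{sec:relative}

\subsection{Preliminaries on regular operators and the index}

For Hilbert \(B\)-modules \(X\) and \(Y\), we write \(\cL(X,Y)\) for the adjointable operators and \(\cK(X,Y)\) for the \(B\)-compact ones. An adjointable operator is \emph{\(B\)-Fredholm} if it is invertible modulo compact operators, and \emph{left-\(B\)-Fredholm} if it is left invertible modulo compact operators. The Fredholm property and the index \(\ind_B\in K_0(B)\) are unchanged by adding a compact operator or composing with an invertible adjointable one. A direct sum is \(B\)-Fredholm exactly when its summands are, and the index is additive. See \cite[Chapter 4]{GVF}.

A closed, densely defined operator \(D\colon X\dashrightarrow Y\) is \emph{regular} if \(D^*\) is densely defined and \(1+D^*D\) has dense range. Its domain is a Hilbert module with inner product \(\braket{x,y}+\braket{Dx,Dy}\), and a core is a dense submodule of it. The graph of a regular operator is orthogonally complemented in \(X\oplus Y\) \cite[Theorem 9.3]{Lance}. In other words, the isometry \(x\mapsto(x,Dx)\) is adjointable. Its two components
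\[
 \iota\in\cL(\Dom D,X),\quad \iota x=x,\qquad\qquad \delta\in\cL(\Dom D,Y),\quad \delta x=Dx,
\]
therefore satisfy
\begin{equation}\label{eq:graph}
 \iota^*\iota+\delta^*\delta=1.
\end{equation}
By definition, the Fredholm properties and the index of \(D\) are those of \(\delta\).

\subsection{Involutions on the graph}

\begin{lemma}\label{lem:graph}
Let \(D_\pm\colon X_\pm\dashrightarrow Y_\pm\) be regular operators with cores \(\cE_\pm\). Write \(D\), \(X\), \(Y\) and \(\cE\) for the direct sums over the two signs. Suppose that \(X\) and \(Y\) carry adjointable operators, both denoted by \(J\), that interchange the two summands and satisfy
\begin{enumerate}
\item[(a)] \(J^2=1\);
\item[(b)] \(J\cE\subseteq\cE\);
\item[(c)] \(DJ-JD\) agrees on \(\cE\) with some \(C\in\cK(\Dom D,Y)\).
\end{enumerate}
Then \(D_+\) is \(B\)-Fredholm if and only if \(D_-\) is, and in that case their indices are equal.
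\end{lemma}

\begin{proof}
Define
\[
 \hat J=\iota^*J\iota+\delta^*(J\delta+C)\in\cL(\Dom D).
\]
For \(f\in\cE\), conditions (b) and (c) together with \eqref{eq:graph} give
\[
 \hat Jf=\iota^*\iota(Jf)+\delta^*\delta(Jf)=Jf.
\]
As \(\cE\) is dense in \(\Dom D\), it follows that \(\hat J^2=1\), that \(\hat J\) interchanges \(\Dom D_+\) and \(\Dom D_-\), and that \(\delta\hat J=J\delta+C\). The block of the last equation from \(\Dom D_+\) to \(Y_-\) says that \(\delta_-\hat J-J\delta_+\) is compact. Since \(\hat J\colon\Dom D_+\to\Dom D_-\) and \(J\colon Y_+\to Y_-\) are adjointable and invertible, the claim follows.
\end{proof}

\subsection{The cut-and-paste involution}\label{sec:involution}

We first fix cutoff functions that fit all four manifolds. The sets \(V_i\setminus U\) and \(W_j\setminus U\) are closed and disjoint in \(M_{ij}\). Choose a smooth \(\rho_{ij}\colon M_{ij}\to[0,1]\) equal to \(1\) near the first and to \(0\) near the second. The function
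\[
 \rho=1-(1-\rho_{11}\rho_{12})(1-\rho_{21}\rho_{22})
\]
on \(U\) equals \(1\) near both sets \(V_i\setminus U\) and \(0\) near both sets \(W_j\setminus U\). It extends by these constants to a smooth function on every \(M_{ij}\). Put
\[
 v=\sin(\pi\rho/2),\qquad w=\cos(\pi\rho/2).
\]
Then \(v^2+w^2=1\), and in \(M_{ij}\) we have \(\supp v\subseteq V_i\) and \(\supp w\subseteq W_j\). The set \(Z\subseteq U\) where \(\rho\) is not locally constant is closed in \(M_{11}\), hence compact.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:graph} to \(D_+=D_{11}\oplus D_{22}\) and \(D_-=D_{12}\oplus D_{21}\), with \(\cE=\bigoplus\cE_{ij}\). Write \(i'=3-i\) and \(j'=3-j\). For a family \(f=(f_{ij})\) of sections of \(E\), or of \(F\), define
\[
 (Jf)_{ij}=(-1)^i\,v\,f_{ij'}+w\,f_{i'j}.
\]
The first term is supported in \(V_i\) and the second in \(W_j\), so both can be regarded as sections over \(M_{ij}\). Thus \(J\) acts along the edges of the square
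\[
\begin{tikzcd}
 M_{11}\arrow[r,leftrightarrow,"-v"]\arrow[d,leftrightarrow,"w"'] & M_{12}\arrow[d,leftrightarrow,"w"]\\
 M_{21}\arrow[r,leftrightarrow,"v"'] & M_{22}
\end{tikzcd}
\]
and interchanges its two diagonals. On \(L^2\)-sections, the two maps along an edge are contractions adjoint to each other, so \(J\) is adjointable. It remains to check the three conditions of the lemma.

(a) The section \(vwf_{i'j'}\) is supported in \(U\), where all identifications agree. Hence
\[
 (J^2f)_{ij}=(v^2+w^2)f_{ij}+\bigl((-1)^i+(-1)^{i'}\bigr)vwf_{i'j'}=f_{ij}.
\]

(b) The operator \(J\) preserves smoothness and compactness of supports. The boundary of \(M_{ij}\) does not meet \(U\). So \((Jf)_{ij}=(-1)^if_{ij'}\) near the part of the boundary in \(V_i\), and \((Jf)_{ij}=f_{i'j}\) near the part in \(W_j\). For \(f\in\cE\) these sections satisfy the conditions given by \(b_{V_i}\) and \(b_{W_j}\), respectively.

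(c) By hypotheses 1 and 2, for \(f\in\cE\) we have
\[
 (DJf-JDf)_{ij}=(-1)^i[D_{ij'},v]f_{ij'}+[D_{i'j},w]f_{i'j}.
\]
Choose \(a\in C_c^\infty(U)\) equal to \(1\) near \(Z\). For \(\varphi\in\{v,w\}\) and any \(k,l\), the differential operator \([D_{kl},\varphi]\) vanishes outside \(Z\). Therefore
\[
 [D_{kl},\varphi]=a[D_{kl},\varphi]a=a[D_{kl},\varphi a]-a\varphi[D_{kl},a].
\]
Both commutators on the right are compact from \(\Dom D_{kl}\) by hypothesis 3. The factors \(a\) and \(a\varphi\) in front of them are adjointable maps \(L^2(M_{kl};F)\to L^2(M_{ij};F)\). This proves (c).

The lemma and the additivity of the index now give the theorem.
\end{proof}

\begin{remark}
In Lemma~\ref{lem:graph}, the compactness of \(C\) enters only at the last step. The domains are identified as soon as \(C\) is adjointable on \(\Dom D\). In particular they are identified in Example~\ref{ex:bounded}, where the conclusion of the theorem fails.
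\end{remark}

\section{Fredholmness and invertibility at infinity}\label{sec:char}

We keep the notation \(\iota,\delta\) for a regular operator \(D\colon X\dashrightarrow Y\). An unbounded operator is called invertible if it maps its domain bijectively onto \(X\) and its inverse lies in \(\cL(X)\). The identity \eqref{eq:graph} turns invertibility at infinity into a statement about a bounded operator.

\begin{lemma}\label{lem:invertible}
For \(h\in\cL(X)\), the operator \(h+D^*D\) is invertible if and only if \(A_h=\iota^*h\iota+\delta^*\delta\) is invertible in \(\cL(\Dom D)\).
\end{lemma}

\begin{proof}
The equation \(x=\iota^*y\) means that \(\braket{z,x}+\braket{Dz,Dx}=\braket{z,y}\) for all \(z\in\Dom D\), that is, \(x\in\Dom D^*D\) and \((1+D^*D)x=y\). Thus \(\iota\iota^*=(1+D^*D)^{-1}\). By \eqref{eq:graph} we have \(A_h=1-\iota^*(1-h)\iota\). Since \(1-PQ\) is invertible exactly when \(1-QP\) is, \(A_h\) is invertible exactly when
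\[
 G=1-(1-h)\iota\iota^*=(h+D^*D)(1+D^*D)^{-1}
\]
is invertible in \(\cL(X)\). If \(G\) is invertible, then \(\iota\iota^*G^{-1}\) inverts \(h+D^*D\). If \(R\) inverts \(h+D^*D\), then \(1+(1-h)R\) inverts \(G\).
\end{proof}

We need two standard facts. First, if an adjointable operator \(T\) satisfies \(\norm{x}\lesssim\norm{Tx}\), then \(T^*T\) is invertible. Indeed, suppose that \(0\) lies in the spectrum of \(T^*T\), and take a continuous real function \(g\) supported in \([-\epsilon^2,\epsilon^2]\) with \(g(0)=1\). Then \(g(T^*T)\neq0\), and every \(x\) in its range satisfies \(\norm{Tx}\leq\epsilon\norm{x}\), which is impossible for small \(\epsilon\).

Second, in the setting of Theorem~\ref{thm:char}, the operator \(k\iota\) is compact for every \(k\in C_c^\infty(M)\). To see this, let \(N\) be a compact smooth domain that is a neighborhood of \(\supp k\). Then \(k\iota=mr\), where the restriction \(r\colon\Dom D\to H^s(N;E)\) is bounded by the closed graph theorem, and multiplication by \(k\) is a compact operator \(m\colon H^s(N;E)\to L^2(M;E)\) by the Rellich lemma for vector \(B\)-bundles \cite{MF}. For an approximate unit \((u_\lambda)\) of \(\cK(L^2(M;E))\) we have \(u_\lambda m\to m\), so the compact operators \(u_\lambda k\iota\) converge in norm to \(k\iota\).

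\begin{proof}[Proof of Theorem~\ref{thm:char}]
\(1\Rightarrow3\). Write \(1=S\delta+K\) with \(S\) adjointable and \(K\in\cK(\Dom D)\). Inserting \eqref{eq:graph} to the right of \(K\) gives
\[
 1=(S+K\delta^*)\delta+K\iota^*\iota.
\]
Take \(k_n\in C_c^\infty(M;[0,1])\) that are eventually equal to \(1\) on each compact set. These are self-adjoint contractions with \(k_nf\to f\) for all \(f\in L^2(M;E)\). Since \(K\iota^*\) is compact, \(\norm{K\iota^*(1-k)}\leq\frac12\) for some \(k=k_n\). For \(f\in\Dom D\) we obtain
\[
 \norm{f}\leq\norm{f}_{\Dom D}\leq\norm{S+K\delta^*}\norm{Df}+\norm{K}\norm{kf}+\tfrac12\norm{f},
\]
which gives the required estimate.

\(3\Rightarrow2\). The estimate extends from the core to \(\Dom D\) by continuity. It shows that \(T=(k\iota,\delta)\colon\Dom D\to L^2(M;E)\oplus L^2(M;F)\) is bounded below. Hence \(T^*T=A_{|k|^2}\) is invertible, and so is \(|k|^2+D^*D\) by Lemma~\ref{lem:invertible}.

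\(2\Rightarrow1\). By Lemma~\ref{lem:invertible}, \(A_k\) is invertible. Then \((A_k^{-1}\delta^*)\delta=1-A_k^{-1}\iota^*k\iota\), and the last term is compact.
\end{proof}

\end{document}
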